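\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\epsilon}
\newcommand{\lw}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
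\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The cohomology of the Weil representation in all degrees]{The Relative Lie Algebra Cohomology of the Weil Representation of $\SO(p,q)$ in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the relative Lie algebra cohomology of $\mathfrak{so}(p,q)$ with coefficients in the Fock model for $\OO(p,q)\times\Sp(2k,\R)$, as an $\mathfrak{sp}(2k,\R)$-module, for all $p$, $q$, $k$ and in all degrees. Below the top degree it is a direct sum of explicit modules with multiplicity-free $\mathrm{MU}(k)$-spectrum. The summands are indexed by partitions whose rows have a common parity and whose columns have a common parity. We also find all submodules of each summand.

As consequences we obtain the exact lowest degree of nonvanishing, and we show that for $p\geq k+q$ the cohomology in degree $kq$ is irreducible and generated by the class of Kudla and Millson. The proof shows that the spectral sequence of Bergeron, Millson and Ralston always degenerates, and then recovers the module structure from two quadratic identities and the action of the Pontryagin forms.
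\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results for $\SO(p,q)\times\Sp(2k,\R)$ for all $p$, $q$ and $k$}

Fix positive integers $p,q,k$. Let $V=\R^{p,q}$ and $K=\SO(p)\times\SO(q)$, and let $\cP_k=\mathrm{Pol}((V\otimes\C)^k)$ be the Fock model of the Weil representation, see Section \ref{weilsection}. We study the groups
\[
H^\ell=H^\ell(\mathfrak{so}(p,q),K;\cP_k),\qquad 0\le \ell\le pq,
\]
which are modules for $\fsp=\mathfrak{sp}(2k,\R)\otimes\C$. A vector $\tau\in\Z^k$ is \emph{dominant} if $\tau_1\ge\dots\ge\tau_k$. By the \emph{type} $\tau$ we mean the irreducible representation of $\mathrm{MU}(k)$ with highest weight $\tau+\frac{p-q}{2}(1,\dots,1)$.

For a partition $\kappa$, let $h(\kappa)$ be its number of rows and $w(\kappa)$ its number of columns. We call $\kappa$ \emph{uniform} if its nonzero row lengths all have the same parity and its nonzero column lengths all have the same parity. We call a pair $(h,w)$ of positive integers \emph{admissible} if
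\[
h\le p,\quad w\le q,\quad h+w\le p+q-k,\quad h\ge p-k \text{ if $w$ is odd},\quad w\ge q-k\text{ if $h$ is odd}.
\]
For $h,w\geq1$, let $\Lambda(h,w)$ be the set of dominant $\tau$ such that
\begin{enumerate}
\item[(a)] modulo $2$ we have $\tau_i\equiv w$ if $\tau_i\ge w$, \ $\tau_i\equiv h$ if $\tau_i\le -h$, and $\tau_i\equiv h+w$ otherwise;
\item[(b)] $h+\#\{i:\tau_i>-h\}\le p$, with equality if $w$ is odd;
\item[(c)] $w+\#\{i:\tau_i<w\}\le q$, with equality if $h$ is odd.
\end{enumerate}
For admissible $(h,w)$ this set contains
\begin{equation}\label{tauhw}
\tau(h,w)=(\underbrace{w,\dots,w}_{a},\,w-h,\dots,w-h,\,\underbrace{-h,\dots,-h}_{b}),\qquad
\begin{aligned}a&=\max(0,k-q+w),\\ b&=\max(0,k-p+h).\end{aligned}
\end{equation}
Finally, an $\fsp$-module is \emph{quadratic} if it is a sum of types that are congruent modulo $2\Z^k$ and it satisfies the two identities \eqref{quadratic}.

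\begin{thm}\label{main}
For each admissible pair $(h,w)$ there is a quadratic module $N(h,w)$, unique up to isomorphism, which is the sum of the types in $\Lambda(h,w)$, each occurring once, and is generated by the type $\tau(h,w)$. For every $\ell<pq$ there is an isomorphism of $\fsp$-modules
\[
H^\ell(\mathfrak{so}(p,q),\SO(p)\times\SO(q);\cP_k)\;\cong\;\bigoplus_\kappa N(h(\kappa),w(\kappa)),
\]
where $\kappa$ runs over the uniform partitions of $pq-\ell$ for which $(h(\kappa),w(\kappa))$ is admissible.
\end{thm}

\begin{rmk}
The remaining group $H^{pq}$ is classical. It is the space of $\mathfrak{so}(p,q)$-coinvariants of $\cP_k$, hence the sum of the full theta lifts of the four characters of $\OO(p,q)$ that are trivial on $\SO_0(p,q)$. Its types are included in Theorem \ref{types}. For the lift $\Theta(1)$ of the trivial character, and its embedding in a degenerate principal series, see \cite{KR} and \cite{LZ}.
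\end{rmk}

\begin{thm}\label{structure}
Let $(h,w)$ be admissible.
\begin{enumerate}
\item Consider the admissible pairs $(h',w')\in(h,w)+2\Z_{\ge0}^2$ such that $h'=h$ if $w$ is odd and $w'=w$ if $h$ is odd. Each such $N(h',w')$ is a submodule of $N(h,w)$, and every submodule of $N(h,w)$ is a sum of these.
\item $N(h,w)$ is irreducible if $h$ and $w$ are both odd, or if $h+w\ge p+q-k-1$.
\item If $h$ and $w$ are both even, then $N(h,w)$ is a submodule of $\Theta(1)$.
\end{enumerate}
\end{thm}

The following chart gives the number of summands in Theorem \ref{main} for $\SO(4,3)$. A bullet marks the top degree, which is always nonzero.
\[
\begin{array}{c|ccccccccccc}
\ell& \le2&3&4&5&6&7&8&9&10&11&12\\ \hline
k=1&0&1&1&0&1&1&2&0&1&0&\bullet\\
k=2&0&0&0&0&2&0&2&1&2&0&\bullet\\
k=3&0&0&0&0&0&0&1&2&2&1&\bullet\\
k=4&0&0&0&0&0&0&0&0&2&1&\bullet\\
k=5&0&0&0&0&0&0&0&0&0&1&\bullet\\
k\ge6&0&0&0&0&0&0&0&0&0&0&\bullet
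\end{array}
\]

\subsection{Results for the lowest degree}

Let $\varphi_{kq}$ be the cocycle of Kudla and Millson \cite{KM}, see Equation \eqref{KMform}.

\begin{thm}\label{lowest}
Let $\ell_0$ be the smallest $\ell$ with $H^\ell\neq0$.
\begin{enumerate}
\item If $p\ge q$, then
\[
\ell_0=\begin{cases}
kq&\text{if } k\le p-q+1,\\
pq-\lfloor (p+q-k)^2/4\rfloor&\text{if } p-q\le k\le p+q,\\
pq&\text{if } k\ge p+q-1.
\end{cases}
\]
When $\ell_0<pq$, the module $H^{\ell_0}$ is a sum of two irreducible modules if $k>p-q$ and $p+q-k$ is odd, and is irreducible otherwise.
\item The cohomology vanishes in all degrees below $pq$ if and only if $k\ge p+q-1$. It vanishes in all degrees below $kq$ if and only if $p\ge k+q-1$.
\item If $p\ge k+q$, then $H^{kq}=\mathcal U(\fsp)[\varphi_{kq}]$, and this is the irreducible lowest weight module with lowest weight $(\frac{p+q}2,\dots,\frac{p+q}2)$.
\end{enumerate}
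\end{thm}

\begin{rmk}
Ralston \cite{R} proved vanishing below degree $pq$ for $k\ge pq$. For $p\ge kq$ he proved vanishing below degree $kq$ and nonvanishing in degree $kq$, and he left the degrees $kq<\ell<pq$ open. The case $q=1$ is computed in \cite{BMR} and \cite{R}. Lang \cite{La} showed that $\cP_k$ is projective for $k\ge p+q-1$, so the vanishing in that range is due to her; see also \cite{LM} for the stable range. The generation statement in (3) for $k=1$ is announced in \cite{R} as joint work with Y.~Shi.
\end{rmk}

\subsection{Outline of paper}

We use the spectral sequence of \cite{BMR} and \cite{R}, which starts from the $K$-invariants in a Koszul complex. Those papers obtain vanishing from regular sequences. We use instead the whole Koszul homology as a representation of $\GL_p\times\GL_q\times\GL_k$, see Section \ref{koszulsection}. In Section \ref{spectralsection} we take invariants. Each character of $\OO(p)\times\OO(q)$ then occurs in degrees of only one parity, so the spectral sequence degenerates.

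In Section \ref{quadraticsection} we show that the cohomology satisfies two quadratic identities, which control the passage from one type to the next. In Section \ref{modulesection} we use the Pontryagin forms to split the cohomology, and we prove Theorems \ref{main} and \ref{structure}. Theorem \ref{lowest} is proved in Section \ref{lowestsection}.

\subsection{The theta correspondence}

Theta series carry the groups $H^\ell$ to the cohomology of arithmetic quotients, as in \cite{KM}. The groups $H^{pq-j}$ are also the higher theta lifts of the trivial representation of $\SO_0(p,q)$, in the sense introduced for $p$-adic groups by Adams, Prasad and Savin \cite{APS}. Over $\R$, finiteness theorems for higher lifts are due to Kitagawa \cite{Ki} and, in the smooth setting, to Geng and Xue \cite{GX}. Droschl \cite{D} has computed the higher lifts of ladder representations of $p$-adic general linear groups. We do not use these results.

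\subsection{Small cases}

The introduction of \cite{R} reports computer calculations for $\SO(2,2)$ and $\SO(3,2)$ and leaves two groups for $\SO(3,2)$ undecided. Both are nonzero: $H^4\cong N(2,1)\oplus N(1,2)$ for $k=1$, and $H^5\cong N(1,1)$ for $k=2$. Theorem \ref{main} agrees with the reported calculations with one exception. For $p=q=k=2$ the group $H^3$ is not zero; we give a cycle in Example \ref{222}.

\section{Preliminaries}

\subsection{The Weil representation}\label{weilsection}

We let $1\le\alpha\le p<\mu\le p+q$ and $1\le i,j\le k$. Put $V_+=\C^p$, $V_-=\C^q$, and let $U=\C^k$ have basis $u_1,\dots,u_k$. Then
\[
\cP_k=\C[z_{\alpha i},z_{\mu i}]=S(V_+\otimes U)\otimes S(V_-\otimes U^*).
\]
Write $\partial_{ai}=\partial/\partial z_{ai}$ for $1\le a\le p+q$, and set
\[
x_{\alpha i}=z_{\alpha i},\quad y_{\alpha i}=\partial_{\alpha i},\quad x_{\mu i}=\sqrt{-1}\,\partial_{\mu i},\quad y_{\mu i}=\sqrt{-1}\,z_{\mu i},
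\]
so that $[y_{ai},x_{bj}]=\delta_{ab}\delta_{ij}$. The complexification $\fg=\fk\oplus\fp$ of $\mathfrak{so}(p,q)$ acts through the operators $X_{ab}=\sum_i(x_{ai}y_{bi}-x_{bi}y_{ai})$, and $\fp=V_+\otimes V_-$ is spanned by the $X_{\alpha\mu}$. The algebra $\fsp$ acts through $R_{ij}$, $D_{ij}$ and $E_{ij}+\frac{p-q}{2}\delta_{ij}$, where
\[
R_{ij}=\sum_a x_{ai}x_{aj},\qquad D_{ij}=\sum_a y_{ai}y_{aj},\qquad E_{ij}=\sum_\alpha z_{\alpha i}\partial_{\alpha j}-\sum_\mu z_{\mu j}\partial_{\mu i}.
\]
The $E_{ij}$ give the natural action of $\GL(U)$. Thus the type $\tau$ is the irreducible $\GL(U)$-module $U_\tau$ of highest weight $\tau$; we fix a highest weight vector $u_\tau$. The $R_{ij}$ span a copy of $S^2U$ and the $D_{ij}$ span a copy of $S^2U^*$. We write $e_1,\dots,e_k$ for the standard basis of $\Z^k$.

There is a symmetry that exchanges $p$ with $q$, $V_+$ with $V_-$, and $U$ with $U^*$. It sends $\tau$ to $(-\tau_k,\dots,-\tau_1)$ and exchanges $h$ with $w$. We use it without further comment.

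\subsection{The relative Lie algebra complex}

Let $e_{\alpha\mu}$ be the standard basis of $\fp$ and $\omega_{\alpha\mu}$ the dual basis. Put $q_{\alpha\mu}=\sum_i z_{\alpha i}z_{\mu i}$ and $\Delta_{\alpha\mu}=\sum_i\partial_{\alpha i}\partial_{\mu i}$. We write $A(\cdot)$ for exterior multiplication and $\iota(\cdot)$ for contraction. As in \cite{BW} and \cite{R}, $H^\ell$ is the cohomology of $(\lw^\bullet\fp^*\otimes\cP_k)^K$ with $d=\sum A(\omega_{\alpha\mu})\otimes(\Delta_{\alpha\mu}-q_{\alpha\mu})$. The volume form identifies this complex, up to signs, with
\begin{equation}\label{chains}
C_j=(\lw^j\fp\otimes\cP_k)^K,\qquad \partial=\sum_{\alpha,\mu}\iota(\omega_{\alpha\mu})\otimes(q_{\alpha\mu}-\Delta_{\alpha\mu}).
\end{equation}
We write $H_j=H^{pq-j}$ for the homology of \eqref{chains}.

The group $\OO(p)\times\OO(q)$ acts on $C_j$ by linear substitution, commuting with $\partial$ and $\fsp$. For $\eps=(\eps_+,\eps_-)\in\{0,1\}^2$, a superscript $\eps$ denotes the subspace on which this group acts by $\det^{\eps_+}\otimes\det^{\eps_-}$. Thus $H_j=\bigoplus_\eps H_j^\eps$.

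\subsection{Some facts about tensor products}

Let $Y$ be a finite dimensional $\GL(U)$-module. Then $Y\otimes u_\tau$ generates $Y\otimes U_\tau$ under the negative root vectors. This gives the following.

\begin{lem}\label{leading}
A nonzero $\GL(U)$-map $Y\otimes U_\tau\to U_\rho$ is nonzero on $y\otimes u_\tau$ for some $y$ of weight $\rho-\tau$.
\end{lem}

We write $S_\lambda$ for the Schur functor and $\lambda'$ for the transpose of $\lambda$. Let $c\in\{0,1\}$ and let $\lambda$ have at most $n$ rows. The character $\det^c$ of $\OO(n)$ occurs in $S_\lambda\C^n$ if and only if $\lambda_1,\dots,\lambda_n$ are all congruent to $c$ modulo $2$, and then it occurs once. For $c=0$ see \cite[VII.3]{Mac}; the other case follows by twisting with $\det$. Let $v_\lambda$ span this line.

\begin{lem}\label{zonal}
Suppose $S_\lambda\C^n$ and $S_\gamma\C^n$ both contain $\det^c$, and let $\eta$ have even rows. Assume that either
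\begin{enumerate}
\item $\eta=(2)$, and $\gamma$ is obtained by adding two boxes to one row of $\lambda$; or
\item the nonzero parts of $\gamma-(c^n)$ are those of $\lambda-(c^n)$ together with those of $\eta$.
\end{enumerate}
Then $S_\gamma\C^n$ occurs once in $S_\eta\C^n\otimes S_\lambda\C^n$, and $v_\eta\otimes v_\lambda$ projects to a nonzero multiple of $v_\gamma$.
\end{lem}

\begin{proof}
After twisting we may take $c=0$. The multiplicity is one by the Littlewood--Richardson rule. Use $\mathrm U(n)$-invariant inner products and unit vectors, and put $\phi_\lambda(g)=\langle gv_\lambda,v_\lambda\rangle$. The coefficient of $\phi_\gamma$ in $\phi_\eta\phi_\lambda$ is the squared length of the projection in question. Now $\phi_\lambda(g)$ is a nonzero multiple of the Jack polynomial $P^{(2)}_{\lambda/2}$ in the eigenvalues of $g^tg$, see \cite[VII.3]{Mac}. So we must show that $P^{(2)}_{\gamma/2}$ occurs in $P^{(2)}_{\eta/2}P^{(2)}_{\lambda/2}$.

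In case (1) the coefficient is positive by the Pieri formula \cite[Theorem 6.1]{St}. In case (2) we apply the automorphism of the ring of symmetric functions that sends each $P^{(2)}_\theta$ to a nonzero multiple of $P^{(1/2)}_{\theta'}$, see \cite[VI.10]{Mac}. Since $(\gamma/2)'=(\eta/2)'+(\lambda/2)'$, the required term becomes the leading term of the product, whose coefficient is $1$.
\end{proof}

\section{The homology of the Koszul complex}\label{koszulsection}

Let $\cK=\lw^\bullet\fp\otimes\cP_k$, with differential $\sum\iota(\omega_{\alpha\mu})\otimes q_{\alpha\mu}$, be the Koszul complex of the $q_{\alpha\mu}$. It carries an action of $\GL(V_+)\times\GL(V_-)\times\GL(U)$. Its homology is known from the work of Enright \cite{En} and of Sam, Snowden and Weyman \cite{SSW}. We include a short proof because we need explicit cycles. The idea of deducing such formulas from Kostant's theorem by exchanging symmetric and exterior powers is also known, see for example \cite{CKW}.

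\subsection{Words}

A \emph{word} is a finite string in the letters $\sA,\sB,\sX$ containing exactly $k$ letters $\sX$. We identify a word $\xi$ with $\sA\xi$ and with $\xi\sB$. We number the letters $\sA_1,\sA_2,\dots$ and $\sX_1,\dots,\sX_k$ from the right, and $\sB_1,\sB_2,\dots$ from the left. For a letter or a gap $Y$, let $l(Y)$ be the number of $\sB$'s to its left and $r(Y)$ the number of $\sA$'s to its right. To $\xi$ we attach
\begin{itemize}
\item the partition $\kappa$ with rows $l(\sA_t)$, whose columns are then the $r(\sB_s)$;
\item the dominant vector $\tau$ with $\tau_i=l(\sX_i)-r(\sX_i)$;
\item the partition $\lambda^+$ whose parts are the $l(\sA_t)$ and the $l(\sX_i)$;
\item the partition $\lambda^-$ whose parts are the $r(\sB_s)$ and the $r(\sX_i)$.
\end{itemize}
The partition $\kappa$ records the string that remains when the $\sX$'s are deleted. The function $l-r$ numbers the gaps of that string consecutively, and $\sX_i$ lies in the gap numbered $\tau_i$. So words correspond bijectively to pairs $(\tau,\kappa)$, and we write $\xi=(\tau,\kappa)$. The pair $(\lambda^+,\lambda^-)$ also determines $\xi$, since it records the positions of the $\sB$'s and of the $\sA$'s. Put
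\[
\cH_\xi=S_{\lambda^+}V_+\otimes S_{\lambda^-}V_-\otimes U_\tau .
\]

\begin{prop}\label{koszul}
$H_j(\cK)$ is the direct sum of the $\cH_\xi$ over all words $\xi=(\tau,\kappa)$ with $|\kappa|=j$.
\end{prop}

\begin{proof}
Regard $\cK$ as a complex of polynomial functors of $(V_+,V_-)$. In each bidegree it comes from a complex of representations of a product of two symmetric groups and $\GL(U)$. It can therefore be evaluated on super vector spaces, and this commutes with taking homology. We evaluate it on purely odd spaces whose underlying spaces $W_+$ and $W_-$ have bases $\bb_1,\dots,\bb_N$ and $\ba_1,\dots,\ba_N$. This turns $S_\lambda V_\pm$ into $S_{\lambda'}W_\pm$, and it turns $\cK$ into
\begin{equation}\label{odd}
\lw^\bullet(W_+\otimes W_-)\otimes\lw(W_+\otimes U\oplus W_-\otimes U^*).
\end{equation}

Let $W=W_-^*\oplus W_+$, with ordered basis $\ba_N^*,\dots,\ba_1^*,\bb_1,\dots,\bb_N$. Passing to complementary monomials in $\lw(W_-\otimes U^*)$ identifies the second factor of \eqref{odd} with $\lw(W\otimes U)$, up to a twist by determinants. The quadrics then act as the lower left block $\mathfrak u=W_+\otimes W_-$ of $\mathfrak{gl}(W)$, so \eqref{odd} computes $\mathfrak u$-homology. By skew duality \cite{Ho}, $\lw(W\otimes U)=\bigoplus S_\theta W\otimes S_{\theta'}U$, where $k\ge\theta_1\ge\dots\ge\theta_{2N}\ge0$.

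By Kostant's theorem \cite{Ko}, $H_\bullet(\mathfrak u;S_\theta W)$ has one irreducible $\GL(W_+)\times\GL(W_-)$-summand for each shuffle of the two halves of the basis. Its highest weight vector is represented by the wedge of the root vectors at the inversions of the shuffle, tensored with the corresponding extremal vector of $S_\theta W$.

A shuffle together with $\theta$ is the same as a word $\xi$ with $N$ letters $\sA$ and $N$ letters $\sB$: the $n$-th of these $2N$ letters has $\theta_n$ letters $\sX$ to its right. Among the highest weight vectors for $\GL(U)$, the extremal vector is the monomial that pairs the basis vector of each letter with the $u_i$ for which $\sX_i$ is to its right. Writing $<$ for ``is to the left of'', Kostant's cycle in \eqref{odd} is therefore
\begin{equation}\label{cycle}
c_\xi=\bigwedge_{\sB_s<\sA_t}(\bb_s\otimes\ba_t)\ \otimes\ \bigwedge_{\sB_s<\sX_i}(\bb_s\otimes u_i)\wedge\bigwedge_{\sX_i<\sA_t}(\ba_t\otimes u_i^*).
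\end{equation}
It has homological degree $|\kappa|$ and weight $((\lambda^+)',(\lambda^-)',\tau)$. As $N$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Two operations on the Koszul homology}

A natural map to an irreducible functor $\cH_\xi$ that is nonzero on the odd spaces above is split surjective, hence surjective for our $V_\pm$. Likewise a natural map from $\cH_\xi$ that is nonzero on the odd spaces is injective for our $V_\pm$. Note that $\cH_\xi^\eps$ is either zero or $v_{\lambda^+}\otimes v_{\lambda^-}\otimes U_\tau$. Put $r_i^+=\sum_\alpha z_{\alpha i}^2$ and $r_i^-=\sum_\mu z_{\mu i}^2$.

\begin{lem}\label{multiply}
Let $\xi=(\tau,\kappa)$ and $\xi'=(\tau+2e_i,\kappa)$ be words with $\tau_i\ge w(\kappa)$, and suppose $\cH_\xi^\eps$ and $\cH_{\xi'}^\eps$ are nonzero. If $v$ is a highest weight vector of $\cH^\eps_\xi$, then $r_i^+v$ has a nonzero component in $\cH_{\xi'}^\eps$. The same holds for $r_i^-$ and $\xi'=(\tau-2e_i,\kappa)$ if $\tau_i\le -h(\kappa)$.
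\end{lem}

\begin{proof}
There is no $\sA$ to the right of $\sX_i$, so $\xi'$ is obtained from $\xi$ by changing $\sX_i\sB_s\sB_{s+1}$ to $\sB_s\sB_{s+1}\sX_i$ for some $s$. By \eqref{cycle},
\[
c_{\xi'}=\pm(\bb_s\otimes u_i)\wedge(\bb_{s+1}\otimes u_i)\cdot c_\xi .
\]
The multiplier lies in $\lw^2W_+\otimes S^2U$, which is the value of the functor $S^2V_+\otimes S^2U$. Hence multiplication followed by projection is a surjection $S^2V_+\otimes S^2U\otimes\cH_\xi\to\cH_{\xi'}$. The change of word adds two boxes to one row of $\lambda^+$ and fixes $\lambda^-$. By Pieri's rule the surjection is a nonzero multiple of the tensor product of the projections for $V_+$ and $U$ with the identity for $V_-$. Since $r_i^+=v_{(2)}\otimes u_i^2$ up to a nonzero scalar, Lemma \ref{zonal}(1) and Lemma \ref{leading} finish the proof.
\end{proof}

Call a partition \emph{even} if all its rows and all its columns have even length. We have $\lw^n\fp=\bigoplus_{|\eta|=n}S_\eta V_+\otimes S_{\eta'}V_-$. So the $\OO(p)\times\OO(q)$-invariants in $\lw^\bullet\fp^*$ have a basis $\sigma_\eta$ indexed by the even $\eta$ with $h(\eta)\le p$ and $w(\eta)\le q$, where $\sigma_\eta$ is supported on the summand $\eta$. These forms span the algebra of Pontryagin forms. The operators $\iota(\sigma_\eta)$ act on $\cK$ and on the complex \eqref{chains}, and on the latter they commute with $\fsp$.

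\begin{lem}\label{contract}
Let $\xi^0$ contain a consecutive substring $\sA^m\sB^{m'}$ that has exactly $\eps_+$ letters $\sB$ to its left and $\eps_-$ letters $\sA$ to its right. Let $\xi$ be obtained by rearranging this substring into the string whose partition is an even partition $\eta$. Suppose $\cH^\eps_\xi$ and $\cH^\eps_{\xi^0}$ are nonzero. Then for $|\zeta|=|\eta|$ the component $\cH^\eps_\xi\to\cH^\eps_{\xi^0}$ of $\iota(\sigma_\zeta)$ is an isomorphism if $\zeta=\eta$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $n=|\eta|$. The comultiplication of $\lw^\bullet\fp$ induces a natural map $\delta:\cH_\xi\to\lw^n\fp\otimes\cH_{\xi^0}$, and the component of $\iota(\sigma)$ is $\pm(\sigma\otimes1)\delta$. By \eqref{cycle}, $c_\xi$ is $\pm c_{\xi^0}$ multiplied by $n$ further factors $\bb_s\otimes\ba_t$. Contracting these factors returns $\pm c_{\xi^0}$, so $\delta$ is injective.

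In passing from $\xi^0$ to $\xi$, $m$ consecutive parts of $\lambda^+$ equal to $\eps_+$ are replaced by $\eps_++\eta_t$. Likewise $m'$ consecutive parts of $\lambda^-$ equal to $\eps_-$ are replaced by $\eps_-+\eta'_s$. The two skew diagrams are thus translates of $\eta$ and $\eta'$. By the Littlewood--Richardson rule, $\delta$ takes values in $S_\eta V_+\otimes S_{\eta'}V_-\otimes\cH_{\xi^0}$ and is the tensor product of two embeddings, unique up to scalars, with the identity of $U_\tau$. This proves the vanishing for $\zeta\ne\eta$. By Lemma \ref{zonal}(2), each embedding sends $v_{\lambda^\pm(\xi)}$ to a vector that is not orthogonal to $v_\eta\otimes v_{\lambda^+(\xi^0)}$, respectively $v_{\eta'}\otimes v_{\lambda^-(\xi^0)}$. This proves the case $\zeta=\eta$.
\end{proof}

\section{The degeneration of the spectral sequence}\label{spectralsection}

\subsection{The computation of the invariants}

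We say that $\kappa$ \emph{has parity} $\eps$ if its nonzero rows are congruent to $\eps_+$ and its nonzero columns to $\eps_-$ modulo $2$. The empty partition has all four parities. A nonempty uniform partition has exactly one, namely $\eps\equiv(w(\kappa),h(\kappa))$, and for it we put $\Lambda^\eps(\kappa)=\Lambda(h(\kappa),w(\kappa))$. We let $\Lambda^\eps(\emptyset)$ be the set of dominant $\tau$ such that
\begin{itemize}
\item the positive entries are congruent to $\eps_+$ and number at most $p$, exactly $p$ if $\eps_+=1$;
\item the negative entries are congruent to $\eps_-$ and number at most $q$, exactly $q$ if $\eps_-=1$.
\end{itemize}

\begin{lem}\label{invariants}
$\cH^\eps_{(\tau,\kappa)}$ is nonzero if and only if $\kappa$ has parity $\eps$ and $\tau\in\Lambda^\eps(\kappa)$.
\end{lem}

\begin{proof}
The space is nonzero exactly when the nonzero parts of $\lambda^+$ are congruent to $\eps_+$ and number at most $p$, exactly $p$ if $\eps_+=1$, and the same holds for $\lambda^-$, $\eps_-$ and $q$. If $\kappa=\emptyset$, these parts are the absolute values of the positive and of the negative entries of $\tau$, and we are done.

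Let $\kappa\neq\emptyset$ have $h$ rows and $w$ columns. Its rows are parts of $\lambda^+$ and its columns are parts of $\lambda^-$, so we may assume that $\kappa$ has parity $\eps$. The gap just left of $\sB_1$ has number $-h$, and the gap just right of $\sA_1$ has number $w$. Hence $l(\sX_i)>0$ if and only if $\tau_i>-h$, and $r(\sX_i)>0$ if and only if $\tau_i<w$. The conditions on the numbers of parts are therefore (b) and (c).

If $\tau_i\ge w$ or $\tau_i\le-h$, then $\sX_i$ contributes the single nonzero part $|\tau_i|$, and its parity condition is the one in (a). Otherwise we need both $l(\sX_i)\equiv w$ and $r(\sX_i)\equiv h$. Consider the first letter to the right of $\sX_i$ that is not an $\sX$. If it is an $\sA$, then $l(\sX_i)$ is a nonzero row of $\kappa$. If it is a $\sB$, then $r(\sX_i)$ is a nonzero column. So one of the two congruences always holds, and the other is equivalent to $\tau_i\equiv h+w$.
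\end{proof}

\begin{lem}\label{box}
$\Lambda(h,w)$ is nonempty if and only if $(h,w)$ is admissible. In that case, with $a,b$ as in \eqref{tauhw}, it consists of the dominant $\tau\equiv\tau(h,w)\pmod{2\Z^k}$ such that
\begin{align*}
&\tau_i\ge w\text{ for } i\le a, &&\tau_i<w\text{ for } i>a\text{ if $h$ is odd},\\
&\tau_i\le -h\text{ for } i>k-b, &&\tau_i>-h\text{ for } i\le k-b\text{ if $w$ is odd}.
\end{align*}
\end{lem}

\begin{proof}
The two counts in (b) and (c) lie between $0$ and $k$, and their sum is at least $k$. So (b) and (c) imply admissibility. Conversely, if $(h,w)$ is admissible then $a+b\le k$, and (b) and (c) are equivalent to the displayed inequalities. Given these, (a) says that $\tau\equiv\tau(h,w)$. The vector $\tau(h,w)$ satisfies all the conditions.
\end{proof}

\subsection{The $\mathrm{MU}(k)$-types of the cohomology}

Say that a chain in $C_j$ of polynomial degree $m$ has \emph{level} $m+2j$. The Koszul part of $\partial$ preserves the level and the other part lowers it by $4$. On $\cH_\xi$ the level is $|\lambda^+|+|\lambda^-|$. The increasing filtration by level is that of \cite{BMR} and \cite{R}, renumbered. It is bounded below and exhaustive, so for each $\eps$ it gives a spectral sequence converging to $H^\eps_\bullet$ with $E^1=H_\bullet(\cK)^\eps$.

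\begin{thm}\label{types}
The spectral sequence degenerates at $E^1$. Hence
\[
\mathrm{gr}\,H_j^\eps=H_j(\cK)^\eps\cong\bigoplus_{\kappa}\ \bigoplus_{\tau\in\Lambda^\eps(\kappa)}U_\tau ,
\]
where $\kappa$ runs over the partitions of $j$ with parity $\eps$.
\end{thm}

\begin{proof}
The formula for $E^1$ follows from Proposition \ref{koszul} and Lemma \ref{invariants}. A partition of parity $\eps$ satisfies $|\kappa|\equiv\eps_+\eps_-\pmod 2$, unless $\kappa=\emptyset$ and $\eps=(1,1)$. This exception contributes only if $k\ge p+q$, and then no other partition contributes, by Lemma \ref{box}. So $E^1$ always lies in degrees $j$ of a single parity. Every differential lowers $j$ by one, and therefore vanishes.
\end{proof}

The operators $R_{ii}$ and $D_{ii}$ raise the level by at most $2$, and on $\mathrm{gr}\,H$ they induce $r_i^+$ and $-r_i^-$. The operator $\iota(\sigma_\eta)$ lowers the level by $2|\eta|$ and induces $\iota(\sigma_\eta)$.

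\section{Quadratic modules}\label{quadraticsection}

\subsection{Two identities on the cohomology}

Form the $k\times k$ matrices $R=(R_{ij})$, $D=(D_{ij})$, $E=(E_{ij})$ and $E^t=(E_{ji})$.

\begin{defn}
An $\fsp$-module is \emph{quadratic} if it is a direct sum of types $U_\tau$, with all $\tau$ congruent modulo $2\Z^k$, and on it we have the matrix identities
\begin{equation}\label{quadratic}
RD=(E-q)(E+p-k-1),\qquad DR=(E^t+p)(E^t+k+1-q).
\end{equation}
\end{defn}

\begin{prop}\label{identities}
The identities \eqref{quadratic} hold on $H^\ell$ for every $\ell$.
\end{prop}

\begin{proof}
We use a homotopy like the one for the Casimir operator in \cite[II.2]{BW}. Write $\{Y_s\}$ for the basis $\{X_{ab}\}_{a<b}$ of $\fg$. It is orthonormal for an invariant form, and each $Y_s$ lies in $\fk$ or in $\fp$. Let $\{Y_s^*\}$ be the dual basis, so that $d=\sum_{Y_s\in\fp}A(Y_s^*)\otimes Y_s$. Suppose $\psi:\fg\to\mathrm{End}(\cP_k)$ is linear and satisfies $[Y,\psi(Z)]=\psi([Y,Z])$. Then $T=\sum_{Y_s\in\fp}\iota(Y_s)\otimes\psi(Y_s)$ commutes with $K$, and invariance of the form gives
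\[
dT+Td=\sum_{Y_s\in\fp}\psi(Y_s)Y_s+\sum_{Y_t\in\fk}\ \sum_{Y_s\in\fp}A(Y_s^*)\,\iota([Y_t,Y_s])\otimes\psi(Y_t).
\]
The operator $\sum_sA(Y_s^*)\iota([Y_t,Y_s])$ is minus the coadjoint action of $Y_t$. On $K$-invariant cochains it therefore equals the action of $Y_t$ on $\cP_k$. Hence $dT+Td=\sum_{Y_s\in\fg}\psi(Y_s)Y_s$, and this operator is zero on cohomology.

Fix $i,j$ and take $\psi(X_{ab})=x_{ai}y_{bj}-x_{bi}y_{aj}$. We find that $\sum_{a,b}x_{ai}y_{bj}X_{ab}$ is zero on cohomology. Put $F_{ij}=\sum_ax_{ai}y_{aj}$, so that $F=E-q$. The commutation relations give
\[
\sum_{a,b}x_{ai}X_{ab}\,y_{bj}=(RD-F^2+kF)_{ij},\qquad \sum_b[X_{ab},y_{bj}]=(p+q-1)y_{aj}.
\]
Therefore
\[
\sum_{a,b}x_{ai}y_{bj}X_{ab}=\big(RD-F(F+p+q-k-1)\big)_{ij},
\]
which proves the first identity. The substitution $(x,y)\mapsto(y,-x)$ preserves the commutation relations, fixes the $X_{ab}$, exchanges $R$ and $D$, and sends $F$ to $-E^t-p$. Repeating the argument after this substitution proves the second identity.
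\end{proof}

\subsection{The step operators}

Let $M$ be a quadratic module. Let $M_\tau$ be its space of $\GL(U)$-highest weight vectors of weight $\tau$. Let $\pi:M\to\bigoplus M_\tau$ be the projection along the span of the images of the negative root vectors. Define
\[
t_i^+=\pi R_{ii}:M_\tau\to M_{\tau+2e_i},\qquad t_i^-=\pi D_{ii}:M_\tau\to M_{\tau-2e_i}.
\]
These are step operators in the sense of Mickelsson \cite{Mi}. For degenerate principal series the corresponding transition coefficients were computed by Lee \cite{Le}.

\begin{lem}\label{steps}
Let $\tau$ and $\tau+2e_i$ be dominant. Then $t_i^-t_i^+$ on $M_\tau$ and $t_i^+t_i^-$ on $M_{\tau+2e_i}$ are scalars, equal to a nonzero constant times
\[
f_i(\tau)=(\tau_i+1-i+p)(\tau_i+2-i+k-q).
\]
\end{lem}

\begin{proof}
View $U\otimes M$ and $U^*\otimes M$ as column vectors with entries in $M$. The matrices $R$ and $D$ give $\GL(U)$-maps $R:U\otimes M\to U^*\otimes M$ and $D:U^*\otimes M\to U\otimes M$. We may assume that $\tau$ is congruent to the types of $M$. By Pieri's rule the multiplicity space of $U_{\tau+e_i}$ is then $M_\tau$ in $U\otimes M$, and $M_{\tau+2e_i}$ in $U^*\otimes M$.

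The action of the $R_{jl}$ from the type $\tau$ to the type $\tau+2e_i$ has the form $\phi\otimes t_i^+$, where $\phi:S^2U\otimes U_\tau\to U_{\tau+2e_i}$ is the Pieri projection, normalized by Lemma \ref{leading}. The adjoint map $U\otimes U_\tau\to U^*\otimes U_{\tau+2e_i}$ is nonzero, and $U_{\tau+e_i}$ is the only constituent common to its source and target. So $R$ acts between the two multiplicity spaces by a nonzero multiple of $t_i^+$. In the same way $D$ acts by a nonzero multiple of $t_i^-$.

Let $\Omega=\sum_{j,l} E_{jl}\otimes E_{lj}$. The matrix $E^t$ acts on $U\otimes M$ as $\Omega$, and $E$ acts on $U^*\otimes M$ as $-\Omega$. The Casimir operator acts on $U_\rho$ by $\sum_j\rho_j(\rho_j+k+1-2j)$. It follows that $E^t=\tau_i+1-i$ on $U_{\tau+e_i}\subset U\otimes U_\tau$, and that $E=\tau_i+2-i+k$ on $U_{\tau+e_i}\subset U^*\otimes U_{\tau+2e_i}$. Both right-hand sides of \eqref{quadratic} now equal $f_i(\tau)$.
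\end{proof}

\begin{cor}\label{inner}
If $\tau$ and $\tau+2e_i$ lie in $\Lambda(h,w)$ and $-h\le\tau_i\le w-2$, then $t_i^+$ and $t_i^-$ are isomorphisms between $M_\tau$ and $M_{\tau+2e_i}$.
\end{cor}

\begin{proof}
Condition (b) for $\tau+2e_i$ gives $h+i\le p$, so the first factor of $f_i(\tau)$ is positive. Condition (c) for $\tau$ gives $w+k-i+1\le q$, so the second factor is negative.
\end{proof}

\subsection{A uniqueness theorem}

\begin{prop}\label{unique}
A quadratic module generated by a single vector of some $M_\tau$ contains each type at most once. Two quadratic modules that have the same set of types, and are each generated by one copy of the same type, are isomorphic.
\end{prop}

\begin{proof}
For a highest weight vector $v$, let $\langle v\rangle$ be the $\GL(U)$-module it generates. For $j\ne l$ we have $\pi R_{jl}v=0$, because the types are congruent modulo $2$. So Lemma \ref{leading} gives $\sum_{j,l}R_{jl}\langle v\rangle=\sum_l\langle t_l^+v\rangle$, and similarly for $D$. Thus the highest weight vectors of the module generated by $v$ are spanned by monomials in the step operators applied to $v$. Comparing weights, we also get
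\[
R_{jj}v\in t_j^+v+\sum_{l<j}\langle t_l^+v\rangle,\qquad D_{jj}v\in t_j^-v+\sum_{l>j}\langle t_l^-v\rangle .
\]
Apply a second operator and then $\pi$, and compare weights again. For $i<j$ we obtain $\pi R_{jj}R_{ii}v=t_j^+t_i^+v$ and $\pi R_{ii}R_{jj}v\in t_i^+t_j^+v+\C\,t_j^+t_i^+v$, and similar relations for $D$. For $i\ne j$ we obtain $\pi R_{ii}D_{jj}v=t_i^+t_j^-v$ and $\pi D_{jj}R_{ii}v=t_j^-t_i^+v$. In each case the two operators commute. Together with Lemma \ref{steps} this gives, for every highest weight vector $v$,
\begin{gather*}
t_i^+t_j^+v\in\C\,t_j^+t_i^+v,\qquad t_j^-t_i^-v\in\C\,t_i^-t_j^-v\qquad(i<j),\\
t_i^+t_j^-v=t_j^-t_i^+v\quad(i\ne j),\qquad t_i^\pm t_i^\mp v\in\C v .
\end{gather*}

Given a monomial, move all the $t^+$ to the left of all the $t^-$, and then move them all to the right. In the second passage each $t^+$ meets each $t^-$. So either the monomial shortens at some point, or no index occurs in it with both signs. In the latter case we may sort the $t^+$ and the $t^-$, at the cost of a scalar. There is only one such sorted monomial of each weight. This proves the first statement.

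For the second, let $v\in M_\tau$ and $v'\in M'_\tau$ be generators. The submodule of $M\oplus M'$ generated by $(v,v')$ is quadratic, so it contains each type at most once. It surjects onto $M$ and onto $M'$ and has no other types than theirs. Hence both surjections are isomorphisms.
\end{proof}

\section{The cohomology as an $\mathfrak{sp}(2k,\R)$-module}\label{modulesection}

\subsection{Cores and frames}

Fix $\eps$. In this section all partitions $\kappa$ have parity $\eps$. The \emph{core} $\kappa^0$ of $\kappa$ consists of the boxes lying in the first $\eps_+$ columns or in the first $\eps_-$ rows. It is empty, a column, a row or a hook, and it has parity $\eps$. The remaining boxes form a translate of an even partition $\eta$, and we write $\kappa=\kappa^0*\eta$. For dominant $\tau$ define the strictly increasing functions
\[
P_\tau(h)=h+\#\{i:\tau_i>-h\},\qquad Q_\tau(w)=w+\#\{i:\tau_i<w\}.
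\]

\begin{lem}\label{cores}
\hfill
\begin{enumerate}
\item The elements of $\Lambda^\eps(\kappa)$ are congruent modulo $2\Z^k$.
\item $\Lambda^\eps(\kappa)=\{\tau\in\Lambda^\eps(\kappa^0):P_\tau(h(\kappa))\le p,\ Q_\tau(w(\kappa))\le q\}$.
\item If $\tau\in\Lambda^\eps(\kappa^0)$ and $\rho\in\Lambda^\eps(\kappa^1)$ for distinct cores $\kappa^0,\kappa^1$, then $|\tau_i-\rho_i|\ge3$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from Lemma \ref{box}, or from the definition if $\kappa=\emptyset$.

For (2) we may take $\kappa\neq\emptyset$. If $\eps=(0,0)$, the parity condition on both sides is that all entries are even. If $\eps=(1,0)$, then $\kappa$ and $\kappa^0$ have the same number $h$ of rows, and the parity condition on both sides is that the odd entries are exactly those greater than $-h$. In these cases (2) follows because $P_\tau$ and $Q_\tau$ are increasing. The case $(0,1)$ is symmetric. If $\eps=(1,1)$, then $\kappa$ and $\kappa^0$ have the same $h$ and $w$.

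For (3), if $\eps=(1,1)$ then neither core is empty, as in the proof of Theorem \ref{types}. So by symmetry we may assume that $\eps_+=1$ and that the cores have $h$ and $h'\ge h+2$ rows. Then $P_\tau(h)=P_\rho(h')=p$. For $i=p-h$ this gives $\tau_i\ge1-h$ and $\rho_i\le-h'\le-h-2$.
\end{proof}

Let $\tau\in\Lambda^\eps(\kappa)$ with $\kappa\ne\emptyset$. The \emph{frame} of $\tau$ is the pair $(h,w)$, where $h$ is the largest integer congruent to $\eps_-$ with $P_\tau(h)\le p$, and $w$ is the largest integer congruent to $\eps_+$ with $Q_\tau(w)\le q$. We have $h\ge h(\kappa)$, with equality if $\eps_+=1$, and similarly for $w$. So the rectangle $(w^h)$ contains $\kappa$ and has the same parity and core. By Lemma \ref{cores}(2), $\tau\in\Lambda(h,w)$.

\subsection{The splitting by Pontryagin forms}

Fix a core $\kappa^0$. For $n\ge0$ let $M^{(n)}$ be the sum of the isotypic components of $H^\eps_{|\kappa^0|+n}$ whose types lie in $\Lambda^\eps(\kappa^0)$. An element of $\fsp$ changes each entry of a type by at most $2$. Hence Theorem \ref{types} and Lemma \ref{cores} show that $M^{(n)}$ is a submodule, and that $H^\eps_\bullet$ is the direct sum of these submodules over all $\kappa^0$ and $n$. They are quadratic by Proposition \ref{identities}. Moreover, $\dim M^{(n)}_\tau$ is the size of
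\[
I_n(\tau)=\{\eta:\ |\eta|=n,\ \ \kappa^0*\eta\text{ is defined, and }\tau\in\Lambda^\eps(\kappa^0*\eta)\}.
\]
In particular $L=M^{(0)}$ contains each type in $\Lambda^\eps(\kappa^0)$ once. For $\kappa$ with core $\kappa^0$, let $L(\kappa)\subset L$ be the sum of the types in $\Lambda^\eps(\kappa)$. We put $L(\kappa^0*\eta)=0$ if there is no partition $\kappa^0*\eta$.

\begin{prop}\label{splitting}
The map of $\fsp$-modules
\[
\Phi:M^{(n)}\to\bigoplus_{|\eta|=n}L,\qquad \Phi(x)=(\iota(\sigma_\eta)x)_\eta,
\]
is injective, with image $\bigoplus_\eta L(\kappa^0*\eta)$. In particular each $L(\kappa)$ is a submodule of $L$.
\end{prop}

\begin{proof}
We must show that $\Phi$ maps $M^{(n)}_\tau$ isomorphically onto $\bigoplus_{\eta\in I_n(\tau)}L_\tau$ for each $\tau$. We may assume $n>0$ and $I_n(\tau)\ne\emptyset$. Let $(h,w)$ be the frame of $\tau$.

We first move $\tau$ to a convenient position. Let $\tau^*$ be obtained by replacing every entry strictly between $-h$ and $w$ by $w-\eps_-$. These entries are congruent to $w-\eps_-$. We raise them in steps of two, finishing each entry before starting the next one to its right. All the intermediate vectors lie in $\Lambda(h,w)$, and Corollary \ref{inner} applies to every step. This gives isomorphisms $M^{(n)}_\tau\to M^{(n)}_{\tau^*}$ and $L_\tau\to L_{\tau^*}$ that commute with $\Phi$. For $\eta\in I_n(\tau)$ the partition $\kappa^0*\eta$ lies in $(w^h)$, so $I_n(\tau)\subset I_n(\tau^*)$ by Lemma \ref{cores}(2). The two sets have the same size and are therefore equal. So it suffices to treat $\tau^*$.

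Consider the word $\xi^0=(\tau^*,\kappa^0)$. The letters $\sA_t$ with $\eps_-<t\le h$ and $\sB_s$ with $\eps_+<s\le w$ are those between the gaps numbered $\eps_+-h$ and $w-\eps_-$. No entry of $\tau^*$ lies strictly between these two numbers. So these letters form a consecutive substring $\sA^{h-\eps_-}\sB^{w-\eps_+}$ as in Lemma \ref{contract}. For $\eta\in I_n(\tau^*)$, the word $\xi_\eta=(\tau^*,\kappa^0*\eta)$ is obtained by rearranging this substring according to $\eta$.

The level of every $\cH_{\xi_\eta}$ exceeds that of $\cH_{\xi^0}$ by $2n$. Thus the filtrations of $M^{(n)}_{\tau^*}$ and $L_{\tau^*}$ each have a single jump, and on these spaces $\Phi$ coincides with its associated graded map. By Lemma \ref{contract}, that map sends $\cH^\eps_{\xi_\eta}$ isomorphically onto the copy of $\cH^\eps_{\xi^0}$ in the coordinate $\eta$, and to zero in all other coordinates.
\end{proof}

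\subsection{Generators}

\begin{prop}\label{generators}
Let $\kappa\ne\emptyset$ have core $\kappa^0$, and suppose $(h,w)=(h(\kappa),w(\kappa))$ is admissible. Then $L(\kappa)$ is generated by the type $\tau(h,w)$. It is also generated by any type $\tau\in\Lambda(h,w)$ whose frame is $(h,w)$.
\end{prop}

\begin{proof}
Let $\tau\in\Lambda(h,w)$. We join $\tau(h,w)$ to $\tau$ by steps $\pm2e_i$. First raise the entries that are too small, from left to right. Then lower the entries that are too large, from right to left. The intermediate vectors are dominant, and by Lemma \ref{box} they lie in $\Lambda(h,w)$. By symmetry it is enough to examine a raising step, from $\rho$ to $\rho+2e_i$.

We have $\rho_i\ge\tau(h,w)_i\ge-h$. Also $\rho_i\ne w-1$, because (a) does not allow the entry $w+1$. If $\rho_i\le w-2$, then $t_i^+:L_\rho\to L_{\rho+2e_i}$ is nonzero by Corollary \ref{inner}. If $\rho_i\ge w$, then its associated graded map is nonzero by Lemma \ref{multiply}, applied to the word $(\rho,\kappa^0)$. As the spaces $L_\rho$ are lines, the type $\tau(h,w)$ generates $L(\kappa)$.

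Now suppose that $\tau$ has frame $(h,w)$. We show that each step can be reversed. By Corollary \ref{inner} we need only consider $\rho_i\ge w$. Condition (b) gives $i\le p-h$, so the first factor of $f_i(\rho)$ is positive. Suppose the second factor vanishes, and put $w'=\rho_i+2=q-k+i$. Then $w'>w$ and $w'\equiv w$. Since $\tau_i\ge w'$, we get $Q_\tau(w')\le w'+k-i=q$, which contradicts the definition of the frame. So $f_i(\rho)\ne0$, and the step is reversible by Lemma \ref{steps}. Hence the submodule generated by $\tau$ contains $\tau(h,w)$.
\end{proof}

We now prove Theorems \ref{main} and \ref{structure}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be a nonempty uniform partition with $h$ rows and $w$ columns. If $(h,w)$ is not admissible, then $L(\kappa)=0$ by Lemma \ref{box}. If it is admissible, then Propositions \ref{splitting} and \ref{generators} show that $L(\kappa)$ has the properties required of $N(h,w)$. Taking $\kappa=(w^h)$ proves existence, and Proposition \ref{unique} proves uniqueness. Summing Proposition \ref{splitting} over all parities and cores gives $H_j\cong\bigoplus L(\kappa)$ for $j>0$, where $\kappa$ runs over the uniform partitions of $j$.
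\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Realize $N(h,w)$ as $L((w^h))$. The pairs $(h',w')$ in (1) are the admissible pairs whose rectangles contain $(w^h)$ and have the same parity and core. They give submodules by Lemma \ref{cores}(2) and Proposition \ref{splitting}. The frame of any $\tau\in\Lambda(h,w)$ is such a pair $(h',w')$, and by Proposition \ref{generators} the type $\tau$ generates $N(h',w')$. Every submodule is a sum of types, so (1) follows.

Under either hypothesis of (2), the only such pair is $(h,w)$. In (3) we have $\eps=(0,0)$ and $\kappa^0=\emptyset$, so $L=H_0^{(0,0)}=\Theta(1)$.
\end{proof}

\begin{rmk}
The group $\OO(p)\times\OO(q)$ acts on the volume form by $\det^q\otimes\det^p$. So its action on cochains induces the character $\det^{q+w}\otimes\det^{p+h}$ on a summand $N(h,w)$ of $H^\ell$. Theorem \ref{main} therefore also gives the cohomology relative to $\OO(p)\times\OO(q)$, for each of the four twists of $\cP_k$.
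\end{rmk}

\section{The cohomology in the lowest degree}\label{lowestsection}

Up to sign, the cocycle of Kudla and Millson is
\begin{equation}\label{KMform}
\varphi_{kq}=\bigwedge_{i=1}^k\ \bigwedge_{\mu=p+1}^{p+q}\Big(\sum_{\alpha=1}^p z_{\alpha i}\,\omega_{\alpha\mu}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{lowest}]
We have $H^{pq}\ne0$, since $0\in\Lambda^{(0,0)}(\emptyset)$. If $k\ge p+q-1$, no pair is admissible, so $\ell_0=pq$.

Let $k\le p+q-2$, and maximize $hw$ subject to $1\le h\le p$, $1\le w\le q$ and $h+w\le p+q-k$. At a maximum we have $h+w=p+q-k$. Then $h\ge p-k$ and $w\ge q-k$, so the pair is admissible. Rectangles are uniform. Hence $pq-\ell_0$ is the maximum of $hw$, and $H^{\ell_0}$ is the sum of the $N(h,w)$ over the maximizing pairs. These modules are irreducible by Theorem \ref{structure}(2).

Suppose $p\ge q$. If $k\le p-q$, the only maximizing pair is $(p-k,q)$. If $k>p-q$, the maximizing pairs are those with $h+w=p+q-k$ and $|h-w|\le1$. For $k=p-q+1$ they again give $\ell_0=kq$. This proves (1), the first statement of (2), and the vanishing below $kq$ for $p\ge k+q-1$.

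Suppose next that $p\le k+q-2$. If $k>p$, then $\ell_0\le pq<kq$. If $k\le p$, then $(p-k+1,q-1)$ is admissible, so $\ell_0\le pq-(p-k+1)(q-1)<kq$. This completes (2).

Finally let $p\ge k+q$. Then $H^{kq}\cong N(p-k,q)$ is irreducible. Its types are the $\tau$ with all $\tau_i\ge q$ and $\tau_i\equiv q \pmod 2$. So the $D_{ij}$ annihilate the type $(q,\dots,q)$, which has $\mathrm{MU}(k)$-weight $(\frac{p+q}2,\dots,\frac{p+q}2)$. The cocycle \eqref{KMform} is nonzero and homogeneous and involves no $z_{\mu i}$, so it is not a Koszul boundary, as observed in \cite{R}. By Theorem \ref{types} its class is nonzero, and therefore it generates $H^{kq}$.
\end{proof}

\begin{ex}\label{222}
Let $p=q=k=2$. Put $(s_1,s_2)=(-z_{21},z_{11})$ and $(s_3,s_4)=(-z_{42},z_{32})$, and let
\[
c=\sum_{\alpha,\mu}e_{\alpha\mu}\otimes s_\alpha s_\mu\in C_1 .
\]
We have $\sum_\alpha z_{\alpha1}s_\alpha=\sum_\mu z_{\mu2}s_\mu=0$ and $\Delta_{\alpha\mu}(s_\alpha s_\mu)=0$, so $\partial c=0$. The cycle $c$ has $\GL(U)$-weight $(1,-1)$, whereas Koszul boundaries of polynomial degree two have weight $0$. By Theorem \ref{types} its class is nonzero. It generates $H^3\cong N(1,1)$.
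\end{ex}

\end{document}
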